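\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cY{{\mathcal Y}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\reg{{\rm reg}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Smoothing arcs]{Smoothing arcs without the complete intersection hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases}. Arcs, wedges, minimal log discrepancies, deformations of curves.}

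\begin{abstract}
We characterize log terminal singularities by deformations of arcs. We also show that when minimal log discrepancies exceed half the codimension, a sharp bound, all arcs can be deformed off the singular locus and Mori's dimension estimate holds, as on terminal local complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

This note takes up the last of three theorems that Ein and Musta\c{t}\v{a} proved in \cite{EM} for local complete intersections. Their first two theorems, Inversion of Adjunction and the semicontinuity of minimal log discrepancies, have recently been freed from this hypothesis. Proofs of semicontinuity are given in the preprints \cite{landi} and \cite{liu}. Inversion of Adjunction for dlt pairs follows from it by \cite{GNS}, although it fails in general by \cite{NS}.

The third theorem, which builds on \cite{mustata} and \cite{EMY}, reads the singularities off the jet schemes. For example, a normal local complete intersection is terminal exactly when all its jet schemes are normal. This has no direct extension, since already the jet schemes of determinantal varieties are reducible (see \cite{KS}). We keep its geometric content, namely that arcs through the singular locus are limits of arcs which avoid it, and we ask when this holds on an arbitrary variety.

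We work over $\CC$. Let $X$ be a normal $\QQ$-Gorenstein variety of dimension $n$, with singular locus $S$. By an \emph{arc} we mean a holomorphic germ $\gamma:(\CC,0)\to X$ whose image is not contained in $S$. We call $\gamma$ \emph{smoothable} if there is a holomorphic germ $W:(\CC^2,0)\to X$ such that
$$W(t,0)=\gamma(t)\quad\text{and}\quad W^{-1}(S)\subseteq\{0\}.$$
The whole deformed disc has to miss $S$, so the translation $\gamma(t+s)$ does not qualify.

\begin{theorem}\label{klt}
A normal $\QQ$-Gorenstein variety $X$ is log terminal if and only if for every arc $\gamma$ on $X$ there is $N\geq 1$ such that $\gamma(t^N)$ is smoothable. In this case one $N$ works for all arcs.
\end{theorem}

Our main result says when the ramification can be dropped. For an irreducible closed subset $Z\subset X$, let $\mld(\eta_Z;X)$ be the infimum of the log discrepancies of the divisors over $X$ with center $Z$. Consider the condition
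\begin{equation}\label{half}
\mld(\eta_Z;X)>\tfrac12\codim(Z,X)\quad\text{for every irreducible closed }Z\subseteq S.
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a normal $\QQ$-Gorenstein variety. If \eqref{half} holds, then every arc on $X$ is smoothable. In the other direction, if every arc on $X$ is smoothable, then $X$ is terminal and all its discrepancies are integers.
\end{theorem}

For local complete intersections, all arcs are smoothable precisely in the terminal case. In general the inequality in \eqref{half} has to be strict, and not even a Gorenstein terminal singularity with simply connected link need have only smoothable arcs. Condition \eqref{half} holds, for instance, for the varieties of square matrices of bounded rank. See the remarks at the end of Section 4.

As an application we extend Mori's estimate, which is known for local complete intersections (see \cite{kollar1}, Theorem II.1.3).

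\begin{theorem}\label{mori}
Let $X$ be a normal $\QQ$-Gorenstein projective variety satisfying \eqref{half}. If $\mu:C\to X$ is a morphism from a smooth projective curve and $\mu(C)\not\subseteq S$, then
$$\dim_{[\mu]}\Hom(C,X)\geq-\deg\mu^*K_X+n\,\chi(\cO_C).$$
\end{theorem}

These results fall short of the two main open problems in the subject, the ascending chain condition for minimal log discrepancies and termination of flips. We prove neither.

\smallskip

The key step in \cite{EM} is to cut out the liftable jets by few equations. Such equations are not available to us. We use instead the dimension inequality that they would imply, and we show in the next section that this inequality passes to limits, even when an annulus degenerates to two discs. The finite-dimensional reductions used there are in the spirit of \cite{DL} and \cite{drinfeld}.

In Section 3 we smooth ramified arcs. The input is the theorem of Z.~Xu \cite{xu} on free rational curves on Fano varieties. The idea of removing contacts with exceptional divisors one at a time, along a relative minimal model program, is also taken from \cite{xu} and from Chen and Tseng \cite{CT}. In the last section we realize an arbitrary arc as one half of a limit of annuli which meet $S$ only in a ramified arc, and we deduce the three theorems. Semicontinuity of minimal log discrepancies is not used.

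\section{Liftable discs and annuli}

In this section $X\subset\AA^n\times\AA^c$ is affine, with coordinates $(x,y)$, and $rK_X$ is trivial for some $r\geq1$. Let $\pi:X\to\AA^n$ be the projection. We fix $F=(F_1,\ldots,F_c)$ in the ideal of $X$ and put
$$J=(\partial F_i/\partial y_j),\qquad\delta=\det J.$$
On the locus $\delta\neq0$, the scheme $V(F)$ is \'etale over $\AA^n$, and $X$ is open and closed in it. In particular $S\subseteq V(\delta)$. Given a smooth point of $X$, we can choose the coordinates and $F$ so that $\delta$ does not vanish there. Thus, when an arc is given, we always assume that $\delta$ is not identically zero on it.

Let $R$ be the divisor of $dx_1\wedge\ldots\wedge dx_n$ on $X$. It is effective and supported in $V(\delta)$, and $rR={\rm div}(g)$ for some $g\in\cO(X)$. We put $\ord_\gamma R=\frac1r\ord(g\circ\gamma)$.

The curves we use are the closed unit disc $\Delta$ and
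$$C_\sigma=\{(u,v)\in\Delta^2\mid uv=\sigma\},\qquad|\sigma|<1.$$
Thus $C_\sigma$ is an annulus with coordinate $u$ if $\sigma\neq0$, and $C_0$ is a union of two discs. Let $A(\Delta)$ be the Banach algebra of power series in $u$ with absolutely summable coefficients. Define $A(C_\sigma)$ in the same way, using the monomials $1,u^k,v^k$. The Banach space $A(C_\sigma)$ does not depend on $\sigma$, and its multiplication depends holomorphically on $\sigma$. In all these algebras, functions without zeros are invertible, and on a smooth curve interior zeros can be divided out.

A \emph{map} $\varphi:C\to X$ from one of these curves is an $A(C)$-valued point of $X$. It is \emph{admissible} if $\delta\circ\varphi$ has no zeros on the boundary of $C$. In this case, let $d(\varphi)$ be the sum of the orders of $R$ at all points of the normalization of $C$. This number is given by the winding numbers of $g\circ\varphi$ along the boundary. Hence it is locally constant in $(\sigma,\varphi)$, and so is the total order of $\delta$. When $C=\Delta$, the parameter $\sigma$ should be ignored.

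\begin{lemma}\label{local}
Let $\varphi_0$ be an admissible map, with parameter $\sigma_0$. In a neighbourhood of $(\sigma_0,\pi\varphi_0)$ in $\CC\times A(C)^n$ there are a holomorphic function $y(\sigma,x)$ with values in $A(C)^c$, and a closed subset $\cL$ defined by holomorphic equations, such that the maps close to $\varphi_0$ are exactly the $(x,y(\sigma,x))$ with $(\sigma,x)\in\cL$.
\end{lemma}

\begin{proof}
Multiplication by $\delta\circ\varphi_0$ on $A(C)$ is injective, with image of finite codimension. By Cramer's rule, the same holds for $J(\varphi_0)$ on $A(C)^c$. Compose $F$ with a continuous projection onto the image of $J(\varphi_0)$. The Implicit Function Theorem solves the resulting equation uniquely as $y=y(\sigma,x)$. Substituting this in the equations of $X$ defines $\cL$.
\end{proof}

We say that an admissible map $\varphi$ is \emph{flexible} if the following holds. For every germ $(T,0)$ of a reduced complex space and every holomorphic $z:T\to A(C)^n$ with $z(0)=0$, the analytic germ
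$$T_\varphi=\{\tau\in T\mid(\sigma,\pi\varphi+z(\tau))\in\cL\}$$
has dimension at least $\dim T-d(\varphi)$.

\begin{theorem}\label{flexible}
{\rm (i)} Let $C$ be smooth. An admissible map $\varphi:C\to X_\reg$ which is holomorphic in a neighbourhood of $C$ is flexible.

{\rm (ii)} If $(\sigma_i,\varphi_i)\to(\sigma,\varphi)$, where $\varphi$ is admissible and the $\varphi_i$ are flexible, then $\varphi$ is flexible.
\end{theorem}

\begin{proof}
Choose vector fields $\theta_k$ on $X$ which generate the tangent bundle of $X_\reg$. On a slightly larger open disc or annulus, $\varphi^*T_X$ has a frame $\sum_kh_{jk}(u)\theta_k$, for $1\leq j\leq n$. For small $w\in\CC^n$, let $\Psi(u,w)$ be the image of $\varphi(u)$ by the time one flow of $\sum_{j,k}w_jh_{jk}(u)\theta_k$.

The map $\xi\mapsto\pi\Psi(u,\xi(u))$ is holomorphic near $0\in A(C)^n$, and it takes values in $\cL$. Its derivative at $0$ is multiplication by a matrix whose determinant has $d(\varphi)$ zeros, none on the boundary. This derivative is injective, with cokernel of dimension $d(\varphi)$. Therefore $\cL$ contains a submanifold of $A(C)^n$ through $\pi\varphi$ which is defined by $d(\varphi)$ equations. This proves (i).

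For (ii), embed $T$ as a closed analytic subset of a small ball in some $\CC^M$. Using the set $\cL$ attached to $\varphi$, we may view $T_\varphi$ and the $T_{\varphi_i}$, for $i\gg0$, as analytic subsets of this ball. Let $k=\dim_0T_\varphi$. There is a linear subspace $\Lambda$ of codimension $k$ such that a small sphere in $\Lambda$ around $0$ misses $T_\varphi$. Since $\cL$ is closed, this sphere misses $T_{\varphi_i}$ for $i\gg0$. The part of $\Lambda\cap T_{\varphi_i}$ inside the sphere is then compact, hence finite. Thus
$$k\geq\dim_0T_{\varphi_i}\geq\dim T-d(\varphi_i)=\dim T-d(\varphi).\qedhere$$
\end{proof}

To produce maps we use the following form of Newton's method, which we prove at the end of the section.

\begin{lemma}\label{newton}
Let $C$ be smooth, let $\varphi$ be admissible and holomorphic near $C$, and let $b\geq1$. Let $q$ be the monic polynomial with the same zeros as $\delta\circ\varphi$ on $C$, counted with multiplicity. Suppose that $q_i\to q$ are monic polynomials of the same degree, and that $r_i\to0$ are vectors of polynomials of bounded degree, such that
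$$F(\varphi+r_i)\equiv0\pmod{q_i^{b+1}},\qquad\delta(\varphi+r_i)\equiv0\pmod{q_i}.$$
Then for $i\gg0$ there are maps $\varphi_i$ to $X$, converging to $\varphi$ in a neighbourhood of $C$, such that $\pi\varphi_i=\pi(\varphi+r_i)$, such that $\varphi_i\equiv\varphi+r_i$ modulo $q_i^b$, and such that $(\delta\circ\varphi_i)/q_i$ is invertible.
\end{lemma}

Call an arc \emph{approximable} if, on some disc around $0$, it is a uniform limit of holomorphic maps to $X_\reg$. A smoothable arc is clearly approximable.

\begin{corollary}\label{patch}
{\rm (i)} Let $\varphi$ be as in Lemma~\ref{newton}. If all its germs are approximable, then $\varphi$ is a limit of maps to $X_\reg$ which are holomorphic near $C$. In particular, $\varphi$ is flexible.

{\rm (ii)} Approximable arcs are smoothable.

{\rm (iii)} If an arc is a uniform limit of discs all of whose germs are smoothable, then it is smoothable.
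\end{corollary}

\begin{proof}
Near each zero $p$ of $\delta\circ\varphi$, choose maps $\varphi_{i,p}\to\varphi$ with values in $X_\reg$. Let $q_i$ be the monic polynomial whose roots are the zeros near $p$ of $\delta\circ\varphi_{i,p}$, for all $p$. Let $r_i$, of degree less than $2\deg q$, be congruent to $\varphi_{i,p}-\varphi$ modulo $q_i^2$ near each $p$. Cauchy's formula gives $r_i\to0$. Apply Lemma~\ref{newton} with $b=1$. The map $\varphi_i$ meets $V(\delta)$ only at the roots of $q_i$, where it agrees with some $\varphi_{i,p}$. Hence it avoids $S$. Together with Theorem~\ref{flexible}, this gives (i).

For (ii), rescale so that the arc $\gamma$ is admissible and holomorphic near $\Delta$. By the above, $\gamma$ is a limit of maps avoiding $S$ whose projections lie in $\pi\gamma+P$, where $P$ is a finite-dimensional space of polynomials. The maps meeting $S$ form an analytic subset of $P_\gamma$, being the image of an analytic subset of $P_\gamma\times\Delta$ which is finite over $P_\gamma$. This subset is not a neighbourhood of $0$ in $P_\gamma$. A holomorphic curve in $P_\gamma$ through $0$, not contained in it, gives the required $W$.

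Finally, (iii) follows from (i) and (ii).
\end{proof}

We will also have to pass from formal to convergent deformations. Fix a resolution $f:Y\to X$ which is the blowing-up of an ideal $\mathfrak a$ cosupported in $S$, and such that $D=f^{-1}(S)=E_1\cup\ldots\cup E_m$ is a divisor with simple normal crossings. Every arc lifts to $Y$. We speak of its center on $Y$ and of its contact orders with the $E_k$.

\begin{lemma}\label{formal}
Let $Y^*\subseteq Y$ be an open subset containing $Y\setminus D$, and let $N\geq1$. Let $\gamma$ be an arc, and let $W\in X(\CC[[t,s]])$ satisfy $W(t,0)=\gamma(t)$. Suppose that on the punctured spectrum $W$ lifts to $Y^*$, and that the pull-back of each $E_k$ is divisible by $N$. Then $\gamma$ is a uniform limit of discs which lift to $Y^*$, with all contact orders divisible by $N$.
\end{lemma}

\begin{proof}
Choose $b\geq2$ with $\delta^{b-2}\in\mathfrak a$. Suppose that $\delta$ has order $k>0$ along a formal arc. Its contact orders are at most $k$, and its lifting to $Y$ is given by fractions whose denominators have order at most $(b-2)k$. Therefore its center on $Y$ and its contact orders depend only on its class modulo $t^{bk}$.

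Let $e=\ord(\delta\circ\gamma)$. Consider the algebraic set of pairs $(q,\rho)$, where $q\in\CC[t]$ is monic of degree $e$, where $\rho\in X(\CC[t]/(q^{b+1}))$, and where $q$ divides $\delta(\rho)$. Let $\Sigma$ be the subset given by the following condition. At every root $p$ of $q$, say of multiplicity $k$, the class of $\rho$ modulo $(t-p)^{bk}$ comes from a jet of $Y^*$ along which $\delta$ has order $k$ and whose contact orders are divisible by $N$. This subset is constructible.

Weierstrass preparation for $\delta\circ W$, followed by Weierstrass division of $W$, gives a $\CC[[s]]$-valued pair $(q,\rho)$. Its generic point lies in $\Sigma$ by hypothesis. Hence its closed point $(t^e,\gamma\bmod t^{e(b+1)})$ is a limit of points $(q_i,\rho_i)\in\Sigma$. Work on a disc on which $\delta\circ\gamma$ vanishes at most at $0$, and apply Lemma~\ref{newton}, taking for $r_i$ the remainder of $\rho_i-\gamma$ modulo $q_i^{b+1}$. The resulting discs have the required property, by the first paragraph.
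\end{proof}

\begin{proof}[Proof of Lemma~\ref{newton}]
We use the supremum norm on a slightly larger curve. Put $\psi_i=\varphi+r_i$, and write $\delta(\psi_i)=q_iw_i$ and $F(\psi_i)=q_i^{b+1}G_i$. By the maximum principle, $G_i\to0$ and $w_i$ tends to an invertible function. We look for $\varphi_i=\psi_i+(0,q_i^b\xi)$. We have
$$F(\varphi_i)=q_i^{b+1}G_i+q_i^bJ(\psi_i)\xi+q_i^{2b}Q_i(\xi),$$
where $Q_i$ is a polynomial with uniformly bounded coefficients and with no terms of degree less than two. If $M_i$ is the adjugate matrix of $J(\psi_i)$, then $F(\varphi_i)=0$ is equivalent to
$$\xi=-w_i^{-1}M_i\bigl(G_i+q_i^{b-1}Q_i(\xi)\bigr).$$
For $i\gg0$, the right-hand side is a contraction of a small ball, and its fixed point tends to $0$. Near a point where $\delta\circ\varphi\neq0$, the map $\varphi_i$ takes values in $X$, because $X$ is open in $V(F)$ there. Hence it does so everywhere. Finally, $(\delta\circ\varphi_i)/q_i$ is holomorphic, with the same limit as $w_i$.
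\end{proof}

\section{Ramified arcs on log terminal varieties}

Recall that a nonconstant map $h$ from $\PP^1$ to a smooth variety, or to a smooth Deligne--Mumford stack, is \emph{free} if the pull-back of the tangent bundle is nef. The deformations of a free curve cover a dense open subset, and a general one avoids any given subset of codimension two (see \cite{kollar1}, Section II.3).

\begin{theorem}\label{xu}{\rm (\cite{xu})}
The smooth locus of a log terminal Fano variety of positive dimension contains a free rational curve.
\end{theorem}

We need an orbifold form of this. Statements of this kind are also proved in \cite{CT}, but the one below follows quickly from Theorem~\ref{xu}.

\begin{corollary}\label{orbifold}
Let $(G,B)$ be a projective klt pair of positive dimension, with $B=\sum_j(1-\frac1{m_j})B_j$ for positive integers $m_j$, and with $-(K_G+B)$ ample. Let $G^\circ\subseteq G$ be a smooth open subset whose complement has codimension at least two, and on which the $B_j$ are smooth and disjoint. Then the stack $\cG$, obtained from $G^\circ$ by taking the $m_j$th root of each $B_j$, admits a free map $\PP^1\to\cG$.
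\end{corollary}

\begin{proof}
Put $L=-(K_G+B)$ and $\mathcal R=\bigoplus_{k\geq0}H^0(G,\lfloor kL\rfloor)$. The cone $\Spec\mathcal R$ is log terminal, and $V=\Proj\mathcal R[z]$, with $\deg z=1$, is a log terminal Fano variety (see \cite{kollar2}). Now $L$ is a line bundle on $\cG$, and the stabilizers act faithfully on its fibers. Over $G^\circ$, the complement of the vertex in $V$ is the coarse space of the total space of $L$. This total space has nontrivial stabilizers only at the points of the zero section which lie over the $B_j$.

Thus there is an open subset $U\subseteq V_\reg$, with complement of codimension at least two, and a smooth morphism $U\to\cG$ whose fibers are affine curves. By Theorem~\ref{xu} there is a free curve in $U$. Its image in $\cG$ is nonconstant, and it is free since quotients of nef bundles are nef.
\end{proof}

\begin{theorem}\label{ramified}
If $X$ is log terminal, then there is $N\geq1$ such that $\gamma(t^N)$ is smoothable for every arc $\gamma$ on $X$.
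\end{theorem}

\begin{proof}
If $N$ works, so do its multiples. We may therefore assume that $X$ and $f:Y\to X$ are as in Section 2. Let $a_k>0$ be the log discrepancy of $E_k$, so that $K_Y+D\equiv\sum_ka_kE_k$ over $X$. For small $\epsilon>0$, the pair $(Y,D-\epsilon\sum_ka_kE_k)$ is klt, and its log canonical divisor is numerically equivalent to $(1-\epsilon)(K_Y+D)$ over $X$. By \cite{BCHM}, a $(K_Y+D)$-minimal model program over $X$ with ample scaling terminates. By the Negativity Lemma it contracts every $E_k$. Number the $E_k$ in the order in which they are contracted.

We prove the following by descending induction on $i$.

\smallskip

$(*)_i$ There are $N_i\geq1$ and a dense open subset $E_i^\circ\subseteq E_i\setminus\bigcup_{k\neq i}E_k$ such that every arc with center in $E_i^\circ$, and with contact order divisible by $N_i$, is smoothable.

\smallskip

It is enough to treat arcs of contact order exactly $N_i$. Indeed, in local coordinates on $Y$ we can deform a factor $t^{lN_i}$ to $(t^l-\epsilon)^{N_i}$, and then use Corollary~\ref{patch}(iii).

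Let $N$ be a large common multiple of the $N_k$ with $k>i$, and put $Y^*=(Y\setminus D)\cup\bigcup_{k>i}E_k^\circ$. Let $Y'\to Y''$ be the step which contracts $E=E_i$. We use the same letters for strict transforms on $Y'$, and we put $D'=\sum_{k\geq i}E_k$. The pair $(Y',D')$ is $\QQ$-factorial and dlt, and both $-(K_{Y'}+D')$ and $-E$ are ample over $Y''$.

At a codimension two point of $Y'$ lying on $E$ there are two possibilities. Either $(Y',D')$ has simple normal crossings, or $E$ is the only component of $D'$ and the pair is a cyclic quotient of a smooth pair, with the group acting faithfully on the inverse image of $E$ (see \cite{kollar3}, Section 3.3). We may therefore find an open subset $Y^\circ\subseteq Y'$ with the following properties.
\begin{enumerate}
\item[(a)] $E\setminus Y^\circ$ has codimension at least two in $E$.
\item[(b)] $Y^\circ\setminus E$ is identified with an open subset of $Y^*$.
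\item[(c)] \'Etale locally, $(Y^\circ,D')$ has one of the above two forms. Moreover, the singular locus of $Y^\circ$ and the $E_k\cap E\cap Y^\circ$, for $k>i$, are disjoint smooth divisors in $E\cap Y^\circ$.
\end{enumerate}
For (b), note that we have to remove from $Y'\setminus E$ only a subset of codimension at least two. Its closure meets $E$ in codimension at least two in $E$.

Let $\cY$ be obtained from the canonical smooth stack of $Y^\circ$ by taking the $N$th root of each $E_k$ with $k>i$. Let $\cE\subset\cY$ be the smooth divisor over $E$. If $G$ is a connected component of a general fiber of $E$ over its image in $Y''$, then adjunction gives
$$\Bigl(K_{Y'}+E+\sum_{k>i}(1-\tfrac1N)E_k\Bigr)\Big|_G=K_G+B.$$
As $N$ is large, $(G,B)$ satisfies the hypothesis of Corollary~\ref{orbifold}, and the part of $\cE$ over $G$ is the corresponding stack $\cG$. Since $\cG$ has trivial normal bundle in $\cE$, we get a free map $h:\PP^1\to\cE$ with
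$$N_i:=-\deg h^*\cO_\cY(\cE)>0.$$
We choose $E_i^\circ$ to be covered by free deformations of $h$, and such that $\cY$ and $Y$ are isomorphic along it.

Let $\gamma$ have center in $E_i^\circ$ and contact order $N_i$. We may assume that $h$ passes through this center. Let $\cY_1\to\cY$ be the $N_i$th root of $\cE$, with reduced divisor $\cE_1$. Both $h$ and $\gamma$ lift to $\cY_1$. The lifting of $\gamma$ is transverse to $\cE_1$, and we have an exact sequence
\begin{equation}\label{tangent}
0\to h^*T_\cE\to h^*T_{\cY_1}\to h^*\cO(\cE_1)=\cO_{\PP^1}(-1)\to0.
\end{equation}

Let $\widetilde Z$ be the blowing-up of the closed point of $\Spec\CC[[t,s]]$. Denote by $\Gamma\simeq\PP^1$ its exceptional curve, and by $\Lambda$ the strict transform of $s=0$. The maps $h$ and $\gamma$ glue to a map $\Gamma+\Lambda\to\cY_1$. For $k\geq1$, the ideal of $k\Gamma+\Lambda$ in $(k+1)\Gamma+\Lambda$ is $\cO_{\PP^1}(k-1)$. The obstruction to extending a map from the former scheme to the latter lies in $H^1(\PP^1,h^*T_{\cY_1}(k-1))$, which is zero by \eqref{tangent}. We get a map to $\cY_1$ from the completion of $\widetilde Z$ along $\Gamma$.

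The induced map $h^*\cO(-\cE_1)\to\cO_{\widetilde Z}(-\Gamma)|_\Gamma$ is a map between line bundles of degree one. It is nonzero at $\Gamma\cap\Lambda$, because $\gamma$ is transverse to $\cE_1$, so it is an isomorphism. Thus the inverse image of $\cE_1$ is exactly $\Gamma$.

By Grothendieck's Existence Theorem, the formal map to $Y'$ comes from a morphism $H:\widetilde Z\to Y'$, which restricts to $\gamma$ on $\Lambda$. Every point of $\widetilde Z$ specializes to a point of $\Gamma$. Hence $H$ takes values in $Y^\circ$, we have $H^{-1}(E)=\Gamma$, and $H^*E_k$ is divisible by $N$ for $k>i$. Since $X$ is affine, $H$ induces $W\in X(\CC[[t,s]])$. By (b), this satisfies the hypothesis of Lemma~\ref{formal}. So $\gamma$ is a limit of discs whose germs are smoothable by the statements $(*)_k$ with $k>i$. Now Corollary~\ref{patch}(iii) gives $(*)_i$.

To finish, let $N$ be divisible by all the $N_i$, and let $\gamma$ be any arc. Choose local coordinates $y_1,\ldots,y_n$ at its center on $Y$, with $D=V(y_1\cdots y_l)$. The arc $\gamma(t^N)$ lifts to the cover $y_1=w_1^N,\ldots,y_l=w_l^N$. A general small translate of this lifting avoids the inverse image of $D\setminus\bigcup_kE_k^\circ$, which has codimension at least two. Its image in $Y$ has all contact orders divisible by $N$. We conclude by one more application of Corollary~\ref{patch}(iii).
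\end{proof}

\section{Log discrepancies and smoothing of arcs}

For a closed point $p\in X$, we write $\mld(p)$ for $\mld(\eta_{\{p\}};X)$. It equals $n$ when $p$ is smooth. We will use the following formula for log terminal $X$ (see \cite{ambro}, Section 2). If $Z\subset X$ is irreducible and $p\in Z$ is general, then
\begin{equation}\label{general}
\mld(p)=\mld(\eta_Z;X)+\dim Z.
\end{equation}

Log discrepancies enter through the next lemma, which is a variant of the description in \cite{EMY}. We keep the notation of Section 2, and we denote by $(\AA^n)_\ell$ the space of $\ell$-jets of $\AA^n$.

\begin{lemma}\label{jets}
Let $X$ be log terminal, fix $k_0$, and let $\ell\gg0$. For $p\in X$ and $e\in\QQ$, let $\Omega(p,e)\subseteq(\AA^n)_\ell$ be the set of $\ell$-jets of the $\pi\gamma$, where $\gamma$ runs over the arcs with
$$\gamma(0)=p,\qquad\ord_\gamma R=e,\qquad\ord(\delta\circ\gamma)\leq k_0.$$
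These sets form a constructible family as $p$ varies, and
$$\codim\Omega(p,e)\geq\mld(p)+e.$$
\end{lemma}

\begin{proof}
Only finitely many $e$, and finitely many vectors $\nu=(\nu_k)$ of contact orders, occur. Fix $e$ and $\nu$. The corresponding $\ell$-jets on $Y$ form a constructible set $\Omega'$, depending constructibly on $p$, and $\Omega(p,e)$ is the union over $\nu$ of the images of these sets.

Let $E_\nu$ be the set of points of $Y$ which lie on $E_k$ exactly when $\nu_k>0$, and let $c_0$ be the codimension of $f^{-1}(p)\cap E_\nu$ in $E_\nu$. Then $\codim\Omega'\geq\sum_k\nu_k+c_0$. Along $\Omega'$, the Jacobian of $\pi f$ has order
$$j=\sum_k(a_k-1)\nu_k+e,$$
where $a_k$ is the log discrepancy of $E_k$. As in \cite{DL}, Lemma 3.4, Taylor's formula shows that each jet in $\Omega'$ lies in a $j$-dimensional affine space of jets which are congruent to it modulo $t^{\ell+1-j}$ and have the same image in $(\AA^n)_\ell$. As $\ell\gg0$, this space is contained in $\Omega'$. Hence the image of $\Omega'$ has codimension at least $\sum_ka_k\nu_k+c_0+e$.

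At a general point of a largest component of $f^{-1}(p)\cap E_\nu$, give weight $\nu_k$ to an equation of $E_k$, and weight one to $c_0$ further coordinates defining this component. The resulting monomial valuation is a positive integer multiple of a divisorial valuation with center $p$. Its log discrepancy is $\sum_ka_k\nu_k+c_0$, so this number is at least $\mld(p)$.
\end{proof}

For the converse statements we pull back a pluricanonical form along the deformation. Related arguments with wedges appear in work on the Nash problem, for example in \cite{dFD}.

\begin{lemma}\label{converse}
Let $E$ be a divisor over $X$ with center in $S$ and with log discrepancy $a$. There is an arc $\gamma$ such that, whenever $\gamma(t^N)$ is smoothable, $Na$ is an integer and $Na\geq2$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and that $\cO(rK_X)$ has a generator $\omega$. On an open subset of a smooth model containing $E$, choose \'etale coordinates $y_1,\ldots,y_n$ such that $E=V(y_1)$ and such that $\omega$ is a unit times $y_1^{r(a-1)}(dy_1\wedge\ldots\wedge dy_n)^{\otimes r}$. All these data are defined over a countable algebraically closed field $k\subset\CC$. Choose a point of $E$ whose coordinates $c_2,\ldots,c_n$ are algebraically independent over $k$, and let $\gamma$ be the arc $(t,c_2,\ldots,c_n)$.

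Let $W$ smooth $\gamma(t^N)$. We view it as a homomorphism $k[X]\to\cO=\CC[[t,s]]$. The punctured spectrum $U$ of $\cO$ maps to the smooth locus of $X$. Put $\partial_1=\partial/\partial t$. For $j\geq2$, let $\partial_j$ be a $k$-derivation of $\CC$ with $\partial_jc_j=1$ and $\partial_jc_l=0$ for $l\neq j$, acting on $\cO$ through the coefficients. Each $\partial_j$ gives a section of $W^*T_{X/k}$ over $U$. Hence
$$\Theta=\bigl\langle W^*\omega,(\partial_1\wedge\ldots\wedge\partial_n)^{\otimes r}\bigr\rangle$$
is regular on $U$, and so lies in $\cO$. The $\partial_j$ preserve the ideal $(s)$, so we may compute $\Theta(t,0)$ on $\gamma(t^N)$. We find that it is a unit times $t^{r(Na-1)}$. Locally on $U$, the function $\Theta$ is a unit times an $r$th power. Since $\cO$ is factorial, the same holds in $\cO$. Thus $Na-1$ is a nonnegative integer.

Suppose that $Na=1$. Then $\Theta$ is a unit, and the $\partial_j$ form a basis of $W^*T_{X/k}$ over $U$. Therefore there are $g_j\in\cO$ such that $\theta=\partial/\partial s-\sum_jg_j\partial_j$ kills the image of $k[X]$. This derivation preserves the ideal of $W^{-1}(S)$, which is a proper ideal containing some power $s^l$. But $\theta(s)=1$, so $\theta^l(s^l)=l!$, a contradiction.
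\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{klt}]
One implication, with a uniform $N$, is Theorem~\ref{ramified}. The other follows from Lemma~\ref{converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second assertion is the case $N=1$ of Lemma~\ref{converse}. For the first one, assume \eqref{half}. Then $X$ is terminal, and we may suppose that it is as in Section 2. By \eqref{general} and Noetherian induction, $S$ has a finite partition into irreducible locally closed subsets $Z$, on each of which $\mld(p)$ is constant and
\begin{equation}\label{strata}
2\mld(p)>n+\dim Z.
\end{equation}

Let $\gamma$ be an arc with $\gamma(0)\in S$. After rescaling, $\gamma$ is holomorphic for $|t|<4$, and $\delta\circ\gamma$ vanishes only at $0$. By Theorem~\ref{ramified}, there is $N\geq2$ such that $\gamma(t^N)$ is smoothable. For small $s\neq0$, consider on the annulus $uv=s^N$ the function
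$$\theta_s=u\Bigl(1-\frac{s^{N-1}}u\Bigr)^N=u-Ns^{N-1}+\sum_{j=2}^N(-1)^j\binom Njs^{N-j}v^{j-1}.$$
Its only zero is at $u=s^{N-1}$, and this zero has order $N$. Therefore $\gamma\circ\theta_s$ meets $S$ at a single point, where its germ is $\gamma(t^N)$ in a suitable local coordinate $t$. By Corollary~\ref{patch}(i), this map is flexible. As $s\to0$, it converges to the admissible map $\varphi:C_0\to X$ with branches
$$\gamma(u)\quad\text{and}\quad\gamma\bigl((-1)^Nv^{N-1}\bigr).$$
Theorem~\ref{flexible}(ii) shows that $\varphi$ is flexible. Note that its first branch is $\gamma$ itself, with no ramification.

Let $d=d(\varphi)$, let $k_0$ be the total order of $\delta$ along $\varphi$, and take $\ell$ as in Lemma~\ref{jets}. Let $P\subset A(C_0)^n$ be the space of polynomials of degree at most $(k_0+1)(\ell+1)$ on each branch. The elements of $P$ take arbitrary $\ell$-jets at the node, subject to having the same origin on the two branches, and simultaneously at any $k_0$ other points. By flexibility,
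\begin{equation}\label{lower}
\dim_0P_\varphi\geq\dim P-d.
\end{equation}

We now bound the set of $z\in P_\varphi$ near $0$ for which the corresponding map $\varphi_z$ meets $S$. Mark the node, and all other points which $\varphi_z$ sends to $S\cup{\rm Supp}\,R$. There are at most $k_0$ of the latter. For each marked point, record the order of $R$ (two orders in the case of the node) and the stratum which contains its image. There are finitely many possible records, and in each of them the orders add up to $d$. Fix one record. Lemma~\ref{jets} imposes the following conditions on the jets of $\pi\varphi+z$.

Consider first a marked point other than the node, with order $e$. If it maps to ${\rm Supp}\,R\setminus S$, then its jet lies in a constructible set of codimension at least $n+e-(n-1)=e+1$. If it maps to a stratum $Z\subseteq S$, then the codimension is at least
$$\mld(p)+e-\dim Z>e+\tfrac12(n-\dim Z)\geq e+1.$$

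Consider next the node, with orders $e$ and $e'$. Its pair of jets lies in $\bigcup_{p\in Z}\Omega(p,e)\times\Omega(p,e')$, where $Z$ is either $X_\reg$ or a stratum of $S$. The pairs of jets with a common origin form a space of dimension $2n(\ell+1)-n$. In this space, the above union has codimension at least
$$e+e'+2\mld(p)-n-\dim Z.$$
This equals $e+e'$ if $Z=X_\reg$, and by \eqref{strata} it is larger otherwise.

By the choice of $P$, these conditions are independent once the marked points are fixed. Each marked point other than the node moves in one parameter. Since $\varphi_z$ meets $S$, at least one of the strict inequalities occurs. It follows that the $z$ in question are covered by countably many holomorphic images of manifolds of dimension less than $\dim P-d$. By \eqref{lower}, they do not fill any neighbourhood of $0$ in $P_\varphi$.

Thus $\varphi$ is a limit of maps $C_0\to X_\reg$. Restricting to the first branch, we see that $\gamma$ is approximable. By Corollary~\ref{patch}(ii), it is smoothable.
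\end{proof}

\begin{proof}[Proof of Theorem~\ref{mori}]
Choose a finite morphism $\pi:X\to\PP^n$ which is \'etale at the general point of $\mu(C)$, and write $K_X=\pi^*K_{\PP^n}+R$. The reduced germ $T_0$ of $\Hom(C,\PP^n)$ at $\pi\mu$ has dimension at least $-\deg(\pi\mu)^*K_{\PP^n}+n\chi(\cO_C)$.

Let $p_1,\ldots,p_k$ be the points of $C$ which map to $S\cup{\rm Supp}\,R$. A neighbourhood of $\mu(p_j)$ can be put in the setting of Section 2, with the given $\pi$ and with $\delta\circ\mu\not\equiv0$. The restriction $\varphi_j$ of $\mu$ to a small disc around $p_j$ is flexible, by Theorem~\ref{main} and Corollary~\ref{patch}(i). Restriction to this disc maps $T_0$ holomorphically to $A(\Delta)^n$, so we can define successively $T_j=(T_{j-1})_{\varphi_j}$. We get
$$\dim T_k\geq\dim T_0-\deg\mu^*R\geq-\deg\mu^*K_X+n\chi(\cO_C).$$

The maps in $T_k$ lift to $X$ over each disc, holomorphically in the parameter. Outside slightly smaller discs they have unique liftings close to $\mu$, because $\pi$ is \'etale there. These liftings glue, and we obtain an injective holomorphic map $T_k\to\Hom(C,X)$.
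\end{proof}

\begin{remark}
Suppose that $X$ is a local complete intersection. Locally we may take $X=V(F)$, and then $R={\rm div}(\delta)$. For a disc $\varphi$, the set $\cL$ in Lemma~\ref{local} is defined by $\dim{\rm Coker}\,J(\varphi)=d(\varphi)$ equations, in analogy with Theorem 2.2 in \cite{EM}. Hence every admissible disc is flexible. If $X$ is terminal, then $\mld(p)-\dim Z>1$ on the strata, and the count in the proof of Theorem~\ref{main} applies with no node. So a normal local complete intersection is terminal if and only if all its arcs are smoothable.
\end{remark}

\begin{remark}
The bound in \eqref{half} is sharp. For $k\geq2$, the variety $\AA^{2k}/\pm1$ is Gorenstein and terminal, with minimal log discrepancy $k$ at its singular point. For $w\neq0$, the image of $t^{1/2}w$ is an arc which does not lift to $\AA^{2k}$. It is not smoothable, because a punctured ball in $\CC^2$ is simply connected.

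The fundamental group is not the only obstruction. The cone over $\PP^3\times\PP^5$, embedded by $\cO(2,3)$, is Gorenstein and terminal, with simply connected link. Since $\CC\{t,s\}$ is factorial, a germ $W$ which meets the vertex only at $0$ is a unit times $\xi^{\otimes2}\otimes\zeta^{\otimes3}$, for vectors $\xi$ and $\zeta$ of holomorphic functions. The order of $W(t,0)$ thus has the form $2a+3b$ with $a,b\geq0$. It follows that a ruling of the cone is not smoothable.
\end{remark}

\begin{remark}
Let $X$ be the variety of $m\times m$ matrices of rank at most $k$, with $1\leq k\leq m-2$. It is not a local complete intersection. Along the locus of rank $q<k$, which has codimension $(k-q)(2m-k-q)$, the minimal log discrepancy is $(k-q)(m-q)$ by \cite{mallory}. Twice this number exceeds the codimension by $(k-q)^2$. Since the rank strata are homogeneous, \eqref{general} gives \eqref{half}. So Theorem~\ref{main} applies to every variety which is \'etale locally a product of $X$ with an affine space, and Theorem~\ref{mori} applies to the projective ones.
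\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[Am]{ambro}
F.~Ambro, On minimal log discrepancies, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CT]{CT}
J.-C.~Chen and H.-H.~Tseng, Rational curves on Campana orbifolds, arXiv:2611.15191.

\bibitem[dFD]{dFD}
T.~de Fernex and R.~Docampo, Terminal valuations and the Nash problem, Invent. Math. \textbf{203} (2016), 303--331.

\bibitem[DL]{DL}
J.~Denef and F.~Loeser, Germs of arcs on singular algebraic varieties and motivic integration, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[Dr]{drinfeld}
V.~Drinfeld, On the Grinberg--Kazhdan formal arc theorem, arXiv:math/0203263.

\bibitem[EM]{EM}
L.~Ein and M.~Musta\c{t}\v{a}, Inversion of adjunction for local complete intersection varieties, Amer. J. Math. \textbf{126} (2004), 1355--1365.

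\bibitem[EMY]{EMY}
L.~Ein, M.~Musta\c{t}\v{a} and T.~Yasuda, Jet schemes, log discrepancies and inversion of adjunction, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[GNS]{GNS}
Y.~Gongyo, Y.~Nakamura and K.~Shibata, Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs, arXiv:2612.20564.

\bibitem[Ko1]{kollar1}
J.~Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem[Ko2]{kollar2}
J.~Koll\'ar, Seifert $G_m$-bundles, arXiv:math/0404386.

\bibitem[Ko3]{kollar3}
J.~Koll\'ar, Singularities of the minimal model program, Cambridge Univ. Press, 2013.

\bibitem[KS]{KS}
T.~Ko\v{s}ir and B.~A.~Sethuraman, Determinantal varieties over truncated polynomial rings, J. Pure Appl. Algebra \textbf{195} (2005), 75--95.

\bibitem[La]{landi}
A.~Landi, Minimal log discrepancies are lower semicontinuous and bounded, arXiv:2611.30971.

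\bibitem[Li]{liu}
J.~Liu, Lower semicontinuity of minimal log discrepancies, preprint, 2026.

\bibitem[Ma]{mallory}
D.~Mallory, Minimal log discrepancies of determinantal varieties via jet schemes, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem[Mu]{mustata}
M.~Musta\c{t}\v{a}, Jet schemes of locally complete intersection canonical singularities, with an appendix by D.~Eisenbud and E.~Frenkel, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[NS]{NS}
Y.~Nakamura and K.~Shibata, A counterexample to the PIA conjecture for minimal log discrepancies, Duke Math. J. \textbf{175} (2026), 1715--1736.

\bibitem[Xu]{xu}
Z.~Xu, Free rational curves on singular Fano varieties, arXiv:2611.30137.

\end{thebibliography}
\end{document}
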